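# Exact thermal quantum many-body scars on unstable periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of short spin chains indicate that thermal eigenstates can be scarred by unstable periodic orbits (UPOs). It has been unknown whether this can persist in large systems. We prove that it can. We construct finite-range spin-1 chains with an exact eigenstate that has volume-law entanglement and is thermal for every few-body observable. Its Husimi distribution converges, as the number of spins $N$ grows, to the uniform measure on a UPO that belongs to a Smale horseshoe of the mean-field dynamics. On the orbit it exceeds the ergodic level by $3^{N/2}$, up to a power of $N$, and the long-time return probability exceeds its ergodic value by a factor of order $N$ or more. A four-level chain hosts an exactly equispaced tower of locally thermal scars, each with its own UPO. We also prove a sharp bound on the Lyapunov exponent in terms of the quantum leakage, which excludes strongly unstable orbits with small leakage in short-range chains.

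## I. Introduction

In a chaotic billiard, some eigenfunctions have excess weight along UPOs [1]. The states usually called quantum many-body scars (QMBS) are different. They violate the eigenstate thermalization hypothesis (ETH) [2], and they have been associated with regular regions of variational phase spaces [3,4].

Evrard, Pizzi, Mistakidis and Dag [5] identified a many-body counterpart of the billiard phenomenon. In a spin-1 chain with $N=12$ sites, they found eigenstates that obey the ETH but whose Husimi distribution follows mean-field UPOs. These *thermal QMBS* form approximately equispaced towers. Pizzi *et al.* [6] then found such scars in a broad family of spin chains with up to 20 sites, with return probabilities enhanced by a roughly constant factor. Related work covers bosons, other spin models and driven systems [7–10].

For short-range spin chains, the evidence for these eigenstates is numerical, and Ref. [6] lists their fate at $N\to\infty$ as an open question. The difficulty is that Heller's mechanism relies on fidelity revivals, and these vanish in the thermodynamic limit [5].

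A separate line of work has produced exact thermal eigenstates from distant Bell pairs. Chiba and Yoneta [11] used antipodal, or crosscap [12], pairings, and Ref. [13] extended them to higher spin. Qian and Liu [14] superposed mirror, or rainbow [15], pairings to make all few-body marginals thermal. Towers of antipodal states appear in Refs. [16,17]. We use these constructions. To our knowledge, they have not been connected to UPOs.

Our starting observation is that a Bell pair has maximal overlap with identical spinors on a real projective subspace. If two kinds of pair alternate, the two subspaces intersect in a circle, apart from one point. Suitable interactions make this circle a UPO in a homoclinic tangle. The result is a thermal QMBS that sharpens as $N$ grows.

Section II introduces the models and states the main result, which is proved in Sec. III. Section IV treats the instability of the orbit and its relation to quantum leakage. Section V constructs the towers, and Sec. VI discusses the scope of the results.

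## II. Thermal scars at every system size

### A. Model

Consider a ring of $N=2L$ spins 1, with $N$ a multiple of 8. We use the Cartesian basis $|x\rangle,|y\rangle,|z\rangle$, in which $(s_\alpha)_{\beta\gamma}=-i\epsilon_{\alpha\beta\gamma}$. For $\alpha=y,z$, define

$$R_\alpha=|\alpha\rangle\langle x|+|x\rangle\langle\alpha|,\qquad I_\alpha=i|\alpha\rangle\langle x|-i|x\rangle\langle\alpha| .$$

Thus $I_y=s_z$, $I_z=-s_y$ and $R_\alpha=-\{s_x,s_\alpha\}$. We study two translation-invariant Hamiltonians, labeled by their range $r=1,2$:

$$H_r=\sum_{j=1}^N\big(p\,s_{x,j}+h_{j,j+r}+v_{j,j+1}\big), \tag{1}$$

$$h=\frac14\sum_{\alpha=y,z}\big(A_\alpha R_\alpha\otimes R_\alpha+B_\alpha I_\alpha\otimes I_\alpha\big),\qquad v=|x\rangle\langle x|\otimes F-F\otimes|x\rangle\langle x| .$$

Here $p>0$, and $A_\alpha,B_\alpha$ are real. The matrix $F$ is Hermitian, with $F|x\rangle=0$ and $F^T=(-1)^rF$, and is otherwise arbitrary.

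The term $v$ couples the two sublattices of $H_2$. It also breaks spatial reflection, a symmetry that can force exponentially many zero modes [18]. Our results hold with or without it. Both Hamiltonians are traceless, so zero energy corresponds to infinite temperature.

The family contains a close relative of the chain of Ref. [5]. Take $r=1$, $F=0$ and

$$A_y=0,\qquad B_y=2,\qquad A_z=B_z=1. \tag{2}$$

Adding the single exchange term $\frac12\sum_j(|yz\rangle\langle zy|+\mathrm{H.c.})_{j,j+1}$ then gives exactly the Hamiltonian of Ref. [5].

### B. Mean-field description

Following Ref. [5], the phase space consists of the uniform product states $|\boldsymbol\zeta\rangle=|\zeta\rangle^{\otimes N}$, with $\zeta\in\mathbb{CP}^2$. The Husimi distribution of a state is $Q(\zeta)=|\langle\boldsymbol\zeta|\Psi\rangle|^2$. Write

$$u=(\zeta_y,\zeta_z),\quad w=\zeta_x,\quad n=|w|^2,\quad S=\langle s_x\rangle=2\,\mathrm{Im}(\bar u_yu_z),\quad u\cdot u=u_y^2+u_z^2 .$$

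The term $v$ is odd under exchange, so it has zero expectation value. Both chains therefore have the mean-field energy per site

$$\epsilon=pS+\sum_\alpha\big[A_\alpha(\mathrm{Re}\,\bar wu_\alpha)^2+B_\alpha(\mathrm{Im}\,\bar wu_\alpha)^2\big]. \tag{3}$$

The time-dependent variational principle gives $i\dot\zeta=\partial\epsilon/\partial\bar\zeta$.

The plane $w=0$ is invariant, and it is the plane that carries the UPOs in Ref. [5]. It contains the zero-energy orbit

$$\mathcal C:\qquad w=0,\quad u=(\cos pt,\sin pt),$$

of period $T=\pi/p$. The point $O=|x\rangle$ is a zero-energy equilibrium.

### C. Exact quantum treatment

Let $P=1-2|x\rangle\langle x|$, and introduce two kinds of Bell pair,

$$|\Phi_\sigma\rangle=\frac{|yy\rangle+|zz\rangle+(-1)^\sigma|xx\rangle}{\sqrt3},\qquad\sigma=0,1 .$$

The *antipodal state* $|\Psi_1\rangle$ places $\Phi_{\sigma_j}$ on each pair of sites $(j,j+L)$, with $\sigma_j=j \bmod 2$.

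The *mirror state* $|c\rangle$ places $\Phi_{\sigma_j}$ on each pair $(j,2c+1-j)$, with $\sigma_j=\lfloor (j-c)/2\rfloor \bmod 2$. The two members of a pair receive the same label, and $|c+L\rangle=|c\rangle$. We define the normalized zero-momentum state

$$|\Psi_2\rangle\propto\sum_{c=1}^{L}|c\rangle .$$

**Theorem 1.** *For all couplings in Eq. (1), the following hold.*

*(a) Eigenstates.* $H_r|\Psi_r\rangle=0$ *for* $r=1,2$.

*(b) Thermal properties. In $\Psi_1$, any $L$ consecutive sites are maximally mixed. In $\Psi_2$, every set $X$ of $k$ sites, at arbitrary positions, satisfies*

$$\big\|\rho_X-3^{-k}\mathbb 1\big\|_1\le \frac{k^2}{N}+N\,9^k\,3^{-N/4}. \tag{4}$$

*The half-chain entanglement entropy of $\Psi_2$ is at least $N/20$ for large $N$.*

*(c) Scarring. With $f(\zeta)=|(u\cdot u)^2-w^4|$, the Husimi distributions are*

$$Q_1=3^{-L}f^L,\qquad Q_2=[1+O(L\,3^{-L/2})]\,L\,3^{-L}f^L. \tag{5}$$

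*One has $f\le1$, with equality exactly on $\mathcal C$ and at $O$. Normalized to probability measures on $\mathbb{CP}^2$, both distributions converge weakly to the uniform measure on $\mathcal C$.*

*(d) Memory. For every $\zeta\in\mathcal C$,*

$$\lim_{t\to\infty}\frac1t\int_0^t|\langle\boldsymbol\zeta|e^{-iH_2t'}|\boldsymbol\zeta\rangle|^2dt'\ \ge\ [1-o(1)]\,\frac{N^2}{4}\,3^{-N}. \tag{6}$$

Theorem 2 below shows that $\mathcal C$ is a UPO in a chaotic invariant set for an open set of couplings.

Three comparisons set the scale of these results.

First, $Q(\zeta)$ is at most the weight of the state in the exchange-symmetric subspace, which has dimension $(N+1)(N+2)/2$. The average of $\max_\zeta Q$ over any orthonormal eigenbasis is therefore at most $(N+1)(N+2)3^{-N}/2$. Equation (5) exceeds this by $3^{N/2}$, up to a power of $N$.

Second, the squared overlap with a product state is at most the largest eigenvalue of the half-chain density matrix. Hence $Q\le3^{-L}$ for every state with a maximally mixed half chain. The state $\Psi_1$ attains this bound along the whole orbit.

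Third, a state spread ergodically over the zero-momentum sector returns with probability of order $N3^{-N}$. The conserved sublattice parities change this only by a constant. Equation (6) is larger by a factor of order $N$.

## III. Thermal QMBS from Bell pairs

### A. Eigenvalue equation

For any single-site operator $M$,

$$(M\otimes1)|\Phi_\sigma\rangle=(1\otimes P^\sigma M^TP^\sigma)|\Phi_\sigma\rangle. \tag{7}$$

An operator can thus be moved from a site $j$ to its partner $\pi(j)$. Under this move,

$$s_x\to-s_x,\quad R_\alpha\to(-1)^\sigma R_\alpha,\quad I_\alpha\to-(-1)^\sigma I_\alpha,\quad F\to F^T,$$

and $|x\rangle\langle x|$ is unchanged. In particular, $h$ changes sign when its two sites carry different labels.

Consider $H_1$ acting on $\Psi_1$. Neighboring sites have different labels, and $F^T=-F$. Every term therefore moves to minus its translate by $L$ sites. This gives $H_1\Psi_1=-H_1\Psi_1=0$.

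Next consider $H_2$ acting on $|c\rangle$.

- The field terms cancel within each pair.
- Sites $j$ and $j+2$ have different labels and are never partners. Since $h$ is even under exchange, $h_{j,j+2}$ moves to $-h_{\pi(j)-2,\pi(j)}$.
- If $j$ and $j+1$ are not partners, $v_{j,j+1}$ moves to $v_{\pi(j),\pi(j)-1}=-v_{\pi(j)-1,\pi(j)}$, because $F^T=F$ and $v$ is odd under exchange.
- On the two bonds that join partners, $v|\Phi_\sigma\rangle=0$, because $F|x\rangle=0$.

Summing over $j$ gives $H_2|c\rangle=0$, which proves (a).

### B. Few-body observables and entanglement

A set that contains no complete pair is maximally mixed. This proves the claim for $\Psi_1$. For $\Psi_2$ we adapt the loop estimate of Ref. [14].

Two distinct mirror pairings share no pair. Drawn together, they form closed loops of at least four sites, so there are at most $L/2$ loops.

Let $E_X$ be a matrix unit in the product basis of $X$. Then $\langle c|E_X|c'\rangle$ is a sum of terms $\pm3^{-L}$, one for each compatible basis configuration. A loop that avoids $X$ allows three configurations, and a loop that meets $X$ allows at most one. Therefore

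$$|\langle c|E_X|c'\rangle|\le3^{-L/2},\qquad c\ne c'.$$

Taking $X$ empty gives $\|\sum_c|c\rangle\|^2=L(1+\eta)$ with $|\eta|\le L3^{-L/2}$. Let $\rho_X^c$ be the marginal of $|c\rangle$. Summing over the $9^k$ matrix units and accounting for the normalization, we obtain

$$\Big\|\rho_X-\frac1L\sum_c\rho_X^c\Big\|_1\le2L\,9^k\,3^{-L/2}. \tag{8}$$

Mirror partners lie on opposite sublattices, and each such pair of sites occurs in exactly one pairing. So $\rho^c_X$ is maximally mixed for all but at most $k^2/4$ values of $c$. Each exception contributes at most $2/L$ to the trace norm, and Eq. (4) follows.

For the entropy, take a block of $\ell=\lfloor N/16\rfloor$ consecutive sites. The error in Eq. (8) is then at most $N3^{-N/8}$. The block contains a pair of $|c\rangle$ only if it contains a bond on the mirror axis, which happens for at most a fraction $\ell/L\le1/8$ of the pairings. Concavity of the entropy and Fannes' continuity bound give

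$$\mathcal S(\ell)\ge\tfrac78\,\ell\ln3-o(1).$$

For a translation-invariant pure state, $\mathcal S(\ell)$ is concave by strong subadditivity, and it is symmetric about $L$. It is therefore nondecreasing up to $L$. Since $\frac{7}{128}\ln 3>\frac1{20}$, this proves (b).

### C. Husimi distribution and return probability

The overlap of a pair with two identical spinors is

$$\langle\Phi_\sigma|\zeta\zeta\rangle=\frac{u\cdot u+(-1)^\sigma w^2}{\sqrt3}.$$

The state $\Psi_1$ and every $|c\rangle$ contain $L/2$ pairs of each kind. They all have the same overlap with $|\boldsymbol\zeta\rangle$, namely $3^{-L/2}[(u\cdot u)^2-w^4]^{L/2}$. The $L$ mirror states add coherently, which gives Eq. (5).

The identity $|u\cdot u|^2=(1-n)^2-S^2$ and the triangle inequality give

$$1-2n-S^2\ \le\ f\ \le\ 1-2n(1-n)-S^2. \tag{9}$$

Hence $f=1$ exactly when $n=S=0$, which is $\mathcal C$, or when $n=1$, which is $O$.

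Under the Fubini–Study measure, $(n,S)$ is uniform on the triangle $0\le n\le 1$, $|S|\le1-n$, which has unit area. There are three regions to compare.

- On $n\le1/L$, $|S|\le L^{-1/2}$, we have $f\ge1-3/L$. Thus $\int f^L\ge \mathrm{const}\times L^{-3/2}$.
- On $n\ge1/2$, we have $f\le n$. This region contributes at most $\int_0^1 2(1-n)n^Ldn\le2L^{-2}$.
- On $n\le1/2$, outside any fixed neighborhood of $\mathcal C$, $f^L$ is exponentially small.

All the normalized weight therefore collects on $\mathcal C$. The limit is uniform because $f$ is invariant under rotations about $x$, which act transitively on $\mathcal C$. This proves (c).

Finally, let $\Pi_E$ be the spectral projectors of $H_2$. The time average in Eq. (6) equals

$$\sum_E\langle\boldsymbol\zeta|\Pi_E|\boldsymbol\zeta\rangle^2\ge\langle\boldsymbol\zeta|\Pi_0|\boldsymbol\zeta\rangle^2\ge Q_2(\zeta)^2 .$$

Together with Eq. (5), this proves (d). ∎

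## IV. The scarring orbit

### A. Instability and chaos

Write $w=X+iY$ and linearize the equations of motion about $\mathcal C$. The transverse motion obeys

$$\dot X=B(t)Y,\qquad\dot Y=-A(t)X, \tag{10}$$

where $A(t)=A_y\cos^2pt+A_z\sin^2pt$, and $B(t)$ is defined in the same way.

**Theorem 2.**

*(a) If $A_\alpha<0<B_\alpha$ for both $\alpha$, then $\mathcal C$ is hyperbolic.*

*(b) For all $p,J>0$ and all sufficiently small $\delta\neq0$, the couplings*

$$A_y=A_z=-J,\qquad B_z=J,\qquad B_y=J+\delta \tag{11}$$

*give $\mathcal C$ transverse homoclinic orbits within the surface $\epsilon=0$. Thus $\mathcal C$ belongs to a Smale horseshoe. The same holds for all nearby $A_\alpha,B_\alpha$.*

*(c) For the couplings (2), $\mathcal C$ is hyperbolic whenever $2/3\le p\le9/8$.*

For (a), start with $XY>0$. Equation (10) gives

$$\frac{d}{dt}(XY)=BY^2-AX^2\ge2\sqrt{-AB}\,XY .$$

The Lyapunov exponent therefore satisfies $\lambda\ge\min_t\sqrt{-AB}>0$. For the couplings (11), $\lambda=J+O(\delta)$. Parts (b) and (c) are proved in Appendices A and B.

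Part (c) shows that deleting one exchange term from the chain of Ref. [5] already produces an exact thermal scar on a UPO.

### B. Quantum leakage

Let $\gamma$ be the quantum leakage: the norm, divided by $\sqrt N$, of the part of $H|\boldsymbol\zeta\rangle$ that the variational dynamics misses. Reference [5] classifies an orbit of period $T$ by

$$\Lambda=\frac{\lambda T}{2\pi},\qquad\Gamma=\Big(\int_0^T\gamma\,dt\Big)^2 .$$

It proposes an unrealized regime, "scenario (iv)", with $\Lambda\sim1$ and $\Gamma\ll1$. The relation between the two quantities was raised earlier in Ref. [3]. Leontica and Green [19] connected variational instability to entanglement growth, and Omiya [20] found that the orbits of certain exact nonthermal scars are stable. The following bound is quantitative.

**Theorem 3.** *Consider a translation-invariant chain of any local dimension, with on-site terms and two-body terms $h^{(r)}_{j,j+r}$ of range $r\le R<N/2$. Every periodic orbit of its uniform mean-field dynamics satisfies*

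$$\Lambda\le\frac{\sqrt{R\,\Gamma}}{\pi}. \tag{12}$$

*For $R=1$, equality is attained at every value of $\Lambda$.*

*Proof.* Let $\rho=|\zeta\rangle\langle\zeta|$ and $\Pi=1-\rho$. By translation invariance, the components of $H|\boldsymbol\zeta\rangle$ with at most one site orthogonal to $\zeta$ are captured by the variational dynamics. The components with two such sites are mutually orthogonal for distinct pairs of sites. Hence

$$\gamma^2=\sum_{r=1}^R\big\|(\Pi\otimes\Pi)h^{(r)}|\zeta\zeta\rangle\big\|^2 .$$

The mean-field equation is $\dot\rho=-i[H_{\rm mf},\rho]$. Here $H_{\rm mf}$ is the on-site term plus $2\sum_r\mathrm{Tr}_2[h_s^{(r)}(1\otimes\rho)]$, and $h_s^{(r)}$ is the exchange-even part of $h^{(r)}$.

Take a variation $\delta\rho=|\xi\rangle\langle\zeta|+|\zeta\rangle\langle\xi|$ with $\xi\perp\zeta$. The term $-i[H_{\rm mf},\delta\rho]$ conserves $\mathrm{Tr}\,\delta\rho^2=2\|\xi\|^2$. The remaining term gives

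$$\frac{d\|\xi\|^2}{dt}=2\,\mathrm{Im}\langle\xi|\delta H_{\rm mf}|\zeta\rangle=4\,\mathrm{Im}\sum_r\Big[\langle\xi\zeta|h_s^{(r)}|\zeta\xi\rangle+\langle\xi\xi|h^{(r)}|\zeta\zeta\rangle\Big].$$

The first matrix element is real, since $h_s^{(r)}$ commutes with the swap. By the Cauchy–Schwarz inequality, the right-hand side is at most $4\sqrt R\,\gamma\|\xi\|^2$. Integrating gives $\lambda T\le2\sqrt{R\Gamma}$, which is Eq. (12).

For equality, take $H_1$ with the couplings (11) at $\delta=0$. On $\mathcal C$ one has $h|\zeta\zeta\rangle=-\frac J2|xx\rangle$ and $v|\zeta\zeta\rangle=0$. Thus $\gamma=J/2$ and $\lambda=J$, so $\Lambda=\sqrt\Gamma/\pi=J/2p$. ∎

On the mean-field manifold, scenario (iv) therefore requires a range $R\ge\pi^2\Lambda^2/\Gamma$, and it cannot occur in a nearest-neighbor chain. For small $\delta\ne0$, our chaotic chains nearly saturate the bound at any chosen $J/p$. Since $\Psi_1$ and $\Psi_2$ do not depend on the couplings, the same scars occur for $\Gamma\ll1$ and for $\Lambda\gg1$. In particular, they do not require Heller's condition $\Lambda\lesssim1$.

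## V. Exact towers of thermal QMBS

A conserved charge turns the antipodal state into a tower, as in Refs. [16,17]. To keep the mean-field dynamics chaotic despite this conservation law, we use four levels per site. Define

$$Z=|1\rangle\langle1|-|2\rangle\langle2|,\qquad W=i|4\rangle\langle3|-i|3\rangle\langle4|,$$

and the nearest-neighbor chain

$$H_3=\sum_j\big(pZ_j+JW_j+h'_{j,j+1}\big),$$

$$h'=-\frac J2\sum_{\beta=3,4}\big[(|12\rangle+|21\rangle)\langle\beta\beta|+\mathrm{H.c.}\big]+\frac\delta2\sum_{\alpha=1,2}\big[|\alpha3\rangle\langle3\alpha|+\mathrm{H.c.}\big]+g(Z\otimes W-W\otimes Z).$$

Here $p,J>0$ and $g$ is any real number. The charge $\sum_jZ_j$ is conserved.

Build the antipodal state as before, now with $P=\mathrm{diag}(1,1,-1,-1)$ and pairs

$$\tfrac12\big[|11\rangle+|22\rangle+(-1)^\sigma(|33\rangle+|44\rangle)\big].$$

Let $|\Psi^{(q)}\rangle$ be its normalized projection onto total charge $2q$. Set $m=q/L$ and $D_q=\binom{2L}{L+q}$, which is the number of $L$-site configurations of charge $q$.

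Write a spinor as $\zeta=(u_1,u_2,w_3,w_4)$. The mean-field dynamics has the periodic orbits

$$\mathcal C_m:\qquad w=0,\quad u_{1,2}=\sqrt{(1\pm m)/2}\;e^{\mp ipt},$$

of frequency $\omega=2p$ and energy per site $pm$.

**Theorem 4.** *There is $\delta_0>0$ such that the following hold for $0<|\delta|<\delta_0$ and every even $q$ with $1/2\le m\le9/10$.*

*(a) $H_3|\Psi^{(q)}\rangle=2pq\,|\Psi^{(q)}\rangle$.*

*(b) The half-chain entropy is $\ln D_q$. On $\ell$ consecutive sites, the state agrees with the infinite-temperature ensemble of its charge sector up to $O(\ell^2/N)$ in trace norm.*

*(c) On $\mathcal C_m$, $Q\ge[(L+1)^2D_q]^{-1}$. At any fixed distance from $\mathcal C_m$, $Q\le e^{-cN}/D_q$ for some $c>0$. The average of $Q$ over the charge sector is at most $D_q^{-2}$.*

*(d) $\mathcal C_m$ is unstable. After reduction by the conserved charge, it is a saddle-focus with transverse homoclinic orbits and associated horseshoes.*

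The proof is in Appendix C. The tower contains about $N/10$ scarred states, spaced by exactly $2\omega$. Every superposition of them revives perfectly.

## VI. Discussion and outlook

Thermal QMBS from UPOs exist at arbitrarily large system size, and their enhancement can be exponential. A state can satisfy the ETH prediction for all few-body observables while its Husimi distribution collapses onto one unstable orbit. These properties are compatible because the mean-field manifold carries an exponentially small part of the state, as Ref. [5] argued from numerics.

The Husimi distribution here is that of Ref. [5], defined on uniform product states. On the space of all product states, each Bell-pair product is maximal on a larger manifold, much like the scars on invariant manifolds of perturbed cat maps [21]. Some such restriction is necessary: an infinite-temperature state has uniform single-site Husimi marginals, so it cannot concentrate on one orbit in that larger space.

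The results have the following limits.

- They concern structured families of Hamiltonians, and at most $O(N)$ explicit eigenstates. They do not decide the large-$N$ fate of the scars seen in the unmodified chain of Ref. [5] or in the generic chains of Ref. [6].
- We have not proved the ETH for the rest of the spectrum, or that the scarred levels are nondegenerate.
- Chaos is established in the sense of horseshoes. We have not shown that the chaotic set has positive measure.
- The states $\Psi_1$ and $\Psi^{(q)}$ are thermal for local observables but retain antipodal correlations. Only $\Psi_2$ is thermal for all few-body observables.

It remains open whether exponentially many thermal eigenstates can be scarred this strongly, and whether exact towers are possible without a conserved charge.

## Appendix A: Transverse homoclinic orbits

**Integrable limit.** For the couplings (11), $\epsilon=\epsilon_0+\delta\epsilon_1$, with

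$$\epsilon_0=pS-J\,\mathrm{Re}(\bar w^2\,u\cdot u),\qquad\epsilon_1=(\mathrm{Im}\,\bar wu_y)^2 .$$

At $\delta=0$, the quantity $S$ is conserved, and

$$i\dot u=p\,s_xu-Jw^2\bar u,\qquad i\dot w=-J\bar w\,(u\cdot u).$$

Linearizing at $O$ gives the eigenvalues $\pm J\pm ip$. So $O$ is a saddle-focus, and it remains one for small $\delta$.

Substitution shows that the two surfaces

$$M_\pm:\qquad u=\sqrt{1-n}\,(\cos\varphi,\sin\varphi),\quad w=\sqrt n\,e^{\pm i\pi/4}$$

are invariant, with $\dot\varphi=p$ and $\dot n=\pm2Jn(1-n)$. Thus $M_+$ is the unstable manifold of $\mathcal C$ and the stable manifold of $O$. The roles are reversed for $M_-$. Along both, $\varphi=\varphi_0+pt$ and $n(1-n)=\frac14\,\mathrm{sech}^2Jt$.

**Splitting.** We use Melnikov's method [22]. For every $\delta$, both $\epsilon$ and $S$ vanish on $\mathcal C$ and at $O$.

Put $\theta=\arg(\bar w^2u\cdot u)$. Then $\epsilon_0=pS-Jn\sqrt{(1-n)^2-S^2}\cos\theta$, and $\partial_\theta\epsilon_0\neq0$ on $M_\pm$. Hence $(\varphi_0,S)$ are local coordinates on the section $n=1/2$ of the energy surface. The perturbed manifolds meet this section in graphs $S^{\rm u}(\varphi_0)$ and $S^{\rm s}(\varphi_0)$, which depend smoothly on $\delta$.

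Since $S$ generates shifts of $\varphi$, we have $\dot S=-\delta\,\partial_\varphi\epsilon_1$. On $M_\pm$, $\epsilon_1=\frac12n(1-n)\cos^2\varphi$. We integrate $\dot S$ backward along the unstable manifold and forward along the stable one, using

$$\int_{-\infty}^\infty\mathrm{sech}^2(bt)\cos(2\nu t)\,dt=\frac{2\pi\nu}{b^2\sinh(\pi\nu/b)}. \tag{A1}$$

The result, valid in the $C^1$ norm in $\varphi_0$, is

$$S^{\rm u}-S^{\rm s}=\frac{\delta\,\pi p\,\sin2\varphi_0}{4J^2\sinh(\pi p/J)}+O(\delta^2).$$

The leading term has simple zeros. For small $\delta\ne0$ there are therefore transverse connections from $\mathcal C$ to $O$ and from $O$ to $\mathcal C$.

**Passage near $O$.** We use Moser's normal form theorem [23]. Near a saddle-focus of an analytic Hamiltonian with two degrees of freedom, there are analytic canonical coordinates $\xi,\eta\in\mathbb C$ in which

$$\epsilon=\mathcal H(K_1,K_2)=\mu K_1+\nu K_2+O(|K|^2),\qquad K=K_1+iK_2=\bar\xi\eta ,$$

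with $\mu>0$ and $\nu\ne0$. With $\mathcal H_i=\partial\mathcal H/\partial K_i$, the flow is

$$\dot\xi=(\mathcal H_1+i\mathcal H_2)\xi,\qquad\dot\eta=(-\mathcal H_1+i\mathcal H_2)\eta .$$

On $\epsilon=0$, put $s=K_2$, so that $K=s[i-\nu/\mu+O(s)]$. Use coordinates $(\arg\eta,s)$ on the entry section $|\eta|=r_0$, and $(\arg\xi,s)$ on the exit section $|\xi|=r_0$. The passage preserves $s$ and advances the angle by

$$G(s)=\frac{\mathcal H_2}{\mathcal H_1}\ln\frac{r_0^2}{|K|}-\arg K .$$

As $s\to0^+$, we have $|G|\to\infty$ and $G'(s)=-\nu/(\mu s)+O(|\ln s|)$.

The invariant manifolds of $O$ meet the sections at $s=0$. By the transversality shown above, the unstable manifold of $\mathcal C$ contains a $C^1$ graph $\arg\eta=\theta_{\rm u}(s)$ on the entry section. Its stable manifold contains a $C^1$ graph $\arg\xi=\theta_{\rm s}(s)$ on the exit section. Homoclinic orbits correspond to solutions of

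$$\theta_{\rm u}(s)+G(s)-\theta_{\rm s}(s)\in2\pi\mathbb Z .$$

There are infinitely many solutions as $s\to0^+$, and the derivative of the left-hand side is nonzero at all sufficiently small ones. These homoclinic orbits are transverse.

By the Smale–Birkhoff theorem [24], a hyperbolic periodic orbit with a transverse homoclinic orbit lies in a horseshoe. Transversality persists under small changes of the couplings. This proves Theorem 2(b). ∎

## Appendix B: Instability for the couplings (2)

Set $\tau=pt+\pi/2$ and $\kappa=1/p$. Equation (10) becomes

$$X'=\kappa\,b\,Y,\qquad Y'=-\kappa\,a\,X,\qquad a=\cos^2\tau,\quad b=1+\sin^2\tau .$$

Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be the solutions that start from $(1,0)$ and $(0,1)$ at $\tau=0$, and let $M$ be their fundamental matrix at $\tau=\pi/2$.

The coefficients are even about $\pi/2$. The monodromy matrix is therefore $\sigma_zM^{-1}\sigma_zM$, and its trace is $4X_1Y_2-2$, evaluated at $\pi/2$. It suffices to show that $X_1(\pi/2)<0<Y_2(\pi/2)$.

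Consider the Sturm–Liouville problem $-(X'/b)'=\kappa^2aX$ on $[0,\pi/2]$. Denote its eigenvalues by $\mu_i^{ND}$, $\mu_i^{DN}$ and $\mu_i^{DD}$, according to the Neumann or Dirichlet conditions at the two ends. Oscillation theory gives

- $X_1(\pi/2)<0$ for $\mu_1^{ND}<\kappa^2<\mu_2^{ND}$;
- $Y_2(\pi/2)>0$ for $\kappa^2<\mu_1^{DN}$.

By min–max, $\mu_1^{DN}\le\mu_1^{DD}\le\mu_2^{ND}$. So the orbit is hyperbolic for $\mu_1^{ND}<\kappa^2<\mu_1^{DN}$.

The trial function $\cos\tau$ gives

$$\mu_1^{ND}\le\tfrac83\big(1-2^{-1/2}\big)<0.782 .$$

If $X(0)=0$, the Cauchy–Schwarz inequality gives $X(\tau)^2\le\int_0^\tau b\,\int_0^{\pi/2}X'^2/b$. Hence

$$\frac1{\mu_1^{DN}}\le\int_0^{\pi/2}a(\tau)\int_0^\tau b(\tau')\,d\tau'\,d\tau=\frac{3\pi^2}{32}-\frac12<0.426 .$$

For $2/3\le p\le9/8$, we have $64/81\le\kappa^2\le9/4$, which lies inside the unstable window. This proves Theorem 2(c). ∎

## Appendix C: Towers

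**(a)** Apply the rule (7) with the new $P$. It sends $W\to-W$ and $Z\to Z$. The first two terms of $h'$ are real and flip $P$ on both sites, so they change sign when the labels differ. The last term also changes sign.

As in Sec. III A, $H_3-p\sum_jZ_j$ annihilates the antipodal state. It commutes with the charge, so it also annihilates each projection.

**(b)** Across any half-chain cut,

$$|\Psi^{(q)}\rangle=D_q^{-1/2}\sum_{\boldsymbol\alpha}\pm|\boldsymbol\alpha\rangle|\boldsymbol\alpha\rangle ,$$

where the sum runs over the $L$-site configurations of charge $q$. The half chain is thus the uniform mixture of these configurations.

Identify each site with two bits, with $Z$ equal to their sum minus one. The $\ell$-site marginal then describes $2\ell$ draws without replacement from $2L$ bits, of which a fraction $(1+m)/2$ are ones. It differs from independent draws by $O(\ell^2/L)$.

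The same is true of the uniform ensemble on the full charge sector. That ensemble has mean energy $2pq$, since all terms other than the field $pZ$ have zero diagonal. This proves (b).

**(c)** Multiplying the pair overlaps shows that $D_q^{1/2}\langle\Psi^{(q)}|\boldsymbol\zeta\rangle$ is the coefficient of $z^q$ in

$$\big[(u_1^2z+u_2^2/z)^2-(w\cdot w)^2\big]^{L/2}.$$

On $\mathcal C_m$, its modulus is the probability that a binomial variable with $L$ trials equals its mean $(L+q)/2$. This is the most likely value, so the probability is at least $1/(L+1)$.

For the upper bound, put $n_\alpha=|u_\alpha|^2$ and $n=|w|^2$. Cauchy's estimate on the circle $|z|=\varrho$ gives $D_qQ\le\mathcal G^L$, where

$$\mathcal G(\zeta,m)=\inf_{\varrho>0}\ \varrho^{-2m}\big[(n_1\varrho+n_2/\varrho)^2+n^2\big].$$

We have $\mathcal G<1$ everywhere off $\mathcal C_m$:

- If $0<n<1$, take $\varrho=1$.
- If $n=1$, let $\varrho\to\infty$.
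- If $n=0$, the function equals 1 at $\varrho=1$, with derivative $2(n_1-n_2-m)\neq0$.

As an infimum of continuous functions, $\mathcal G$ is upper semicontinuous. It is therefore bounded away from 1 on compact sets of $(\zeta,m)$ with $\zeta\notin\mathcal C_m$.

Finally, the sector contains all $D_q^2$ configurations with charge $q$ in each half. The average of $Q$ over it is thus at most $D_q^{-2}$. This proves (c).

**(d)** The mean-field energy is

$$\epsilon=p(n_1-n_2)+JK-2J\,\mathrm{Re}(\bar u_1\bar u_2\,w\cdot w)+\delta(1-n)|w_3|^2,\qquad K=w^\dagger Ww .$$

Fix $n_1-n_2=m$ and divide out the rotations generated by $Z$. This leaves two degrees of freedom, and $\mathcal C_m$ becomes the equilibrium $w=0$. The reduction identifies $w$ with $-w$ near this point, so we work there in the smooth two-fold cover.

At $\delta=0$, the eigenvalues are $\pm\lambda\pm iJ$, with $\lambda=J\sqrt{1-m^2}$, and $K$ is conserved. The ansatz

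$$u_{1,2}=r_{1,2}e^{\mp ipt},\qquad w=\sqrt n\,e^{i\pi/4}(\cos\varphi,\sin\varphi),$$

with real $r_{1,2}$, solves the equations of motion if

$$\dot\varphi=J,\qquad\dot r_1=-Jnr_2,\qquad\dot r_2=-Jnr_1,\qquad\dot n=4Jnr_1r_2 .$$

These equations have a one-parameter family of homoclinic solutions,

$$n(t)=\frac{1-m^2}{1+m\cosh2\lambda t},\qquad\varphi=\varphi_0+Jt,$$

along which $r_2$ changes sign at $t=0$. They also give $(\ln n)''=-4J^2n(1-n)$. With $\cosh a=1/m$, it follows that

$$n(1-n)=\frac{\lambda^2}{4J^2}\Big[\mathrm{sech}^2\big(\lambda t+\tfrac a2\big)+\mathrm{sech}^2\big(\lambda t-\tfrac a2\big)\Big].$$

The flows of $\epsilon$ and $K$ are independent along this family, so $K$ measures the splitting within the energy surface. To first order in $\delta$, $\dot K=\delta\,n(1-n)\sin2\varphi$. Using Eq. (A1) and $\lambda=J\tanh a$, we find

$$K^{\rm u}-K^{\rm s}=\frac{\delta\,\pi\cos(a\coth a)}{J\sinh(\pi J/\lambda)}\,\sin2\varphi_0+O(\delta^2).$$

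For $m\ge1/2$, we have $1<a\coth a<1.53<\pi/2$. The coefficient is therefore nonzero, uniformly for $1/2\le m\le9/10$, and the zeros in $\varphi_0$ are simple. For small $\delta\neq0$, the saddle-focus has transverse homoclinic orbits.

Devaney's theorem [25] states that, in a Hamiltonian system with two degrees of freedom, every neighborhood of a saddle-focus and such an orbit contains a horseshoe in the same energy surface. This proves (d). ∎
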